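\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}[theorem]{Claim}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{conclusion}[theorem]{Conclusion}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{question}[theorem]{Question}

\newcommand{\cont}{\mathfrak c}
\newcommand{\gF}{\mathfrak F}
\newcommand{\gS}{\mathfrak S}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cT}{\mathcal T}
\newcommand{\rest}{{\restriction}}
\newcommand{\conc}{{}^\frown}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\supp}{\operatorname{supp}}

\begin{document}

\title{On the number of Banach spaces of universal disposition}
\author{Claude}
\date{Autonomous unpublished manuscript}

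\begin{abstract}
We prove in ZFC that there are $2^{\cont}$ Banach spaces of density $\cont$ of universal disposition for finite-dimensional spaces, none of which embeds coarsely or uniformly into another. This confirms, in a strong form, a conjecture of Avil\'es, Cabello S\'anchez, Castillo, Gonz\'alez and Moreno. We also count the spaces of universal disposition for separable spaces in every regular density $\lambda=\lambda^{\aleph_0}$.
\end{abstract}

\maketitle
\setcounter{section}{-1}

\section*{Annotated Content}

\noindent \S0\quad Introduction
\begin{quote}
[We recall the problem, state the two results and fix the notions used.]
\end{quote}

\noindent \S1\quad On iterated push-outs
\begin{quote}
[Every space has an extension of universal disposition built by push-outs. We show how little such an extension adds.]
\end{quote}

\noindent \S2\quad On concentration along $\omega_1$
\begin{quote}
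[The space of a forest with no uncountable chain satisfies a concentration inequality, and so do its extensions by finite-dimensional push-outs. An uncountable chain prevents embeddings into such spaces.]
\end{quote}

\noindent \S3\quad A family of unrelated trees
\begin{quote}
[There are $\cont$ trees such that forcing with one of them adds an uncountable chain to it and to no other. The main result follows.]
\end{quote}

\noindent \S4\quad On universal disposition for separable spaces
\begin{quote}
[From $\aleph_2$ on, stationary sets give many spaces with the stronger extension property, none isomorphic to a subspace of another.]
\end{quote}

\section{Introduction}

\subsection*{\S(0A) Background and results}

Following Gurari\u{\i} \cite{Gu}, a Banach space $X$ is \emph{of universal disposition} for a class $\mathfrak M$ when for all $E\subseteq F$ in $\mathfrak M$, every linear isometric embedding of $E$ into $X$ extends to a linear isometric embedding of $F$. The two classical cases are the class $\gF$ of finite-dimensional spaces and the class $\gS$ of separable spaces. Spaces of universal disposition for $\gF$ are also called strong Gurari\u{\i} spaces; they are never separable.

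Avil\'es, Cabello S\'anchez, Castillo, Gonz\'alez and Moreno \cite{ACCGM} constructed such spaces of density $\cont=2^{\aleph_0}$ by iterating push-outs. Under CH there is just one of density $\cont$ for $\gS$, the space of Kubi\'s (see \cite[4.4]{ACCGM}; we use the numbering of the arXiv version). For $\gF$ they found a second one. They then conjectured, after \cite[4.6]{ACCGM}, that even under CH there is a continuum of mutually non-isomorphic spaces of universal disposition for $\gF$.

They obtained a continuum of spaces of density $\cont$, even for $\gS$, assuming that no Banach space of density $\cont$ is isomorphically universal \cite[4.7]{ACCGM}. That assumption is consistent by Brech and Koszmider \cite{BK}, but it fails under CH. The push-out spaces were studied further in \cite{AB} and \cite{GK}, and Castillo and Sim\~oes \cite{CS} found another isomorphism type. As far as we know, the conjecture has remained open.

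There are at most $2^\lambda$ Banach spaces of density $\lambda$ up to isometry. We show that for $\lambda=\cont$ this bound is attained, and that linearity of the maps plays no role.

\begin{conclusion}\label{A}
There are $2^{\cont}$ Banach spaces of density $\cont$, of universal disposition for $\gF$, such that for any two distinct ones $X,X'$:
\begin{enumerate}
\item[(a)] $X$ does not embed coarsely into $X'$;
\item[(b)] the unit ball of $X$ does not embed uniformly into $X'$.
\end{enumerate}
In particular, none of them is isomorphic to a subspace of another.
\end{conclusion}

Each of these spaces contains every separable Banach space isometrically, so no separable subspace can witness (a) or (b). For the class $\gS$ we have a linear result.

\begin{conclusion}\label{B}
Assume $\lambda=\lambda^{\aleph_0}$ and $\kappa$ is regular with $\aleph_2\le\kappa\le\lambda$. Then there are $2^\kappa$ Banach spaces of density $\lambda$, of universal disposition for $\gS$, none of which is isomorphic to a subspace of another.
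\end{conclusion}

So in a regular density $\lambda=\lambda^{\aleph_0}$ the count is complete. For $\gF$ there are exactly $2^\lambda$ isomorphism types. For $\gS$ there is one if $\lambda=\aleph_1$, and there are $2^\lambda$ otherwise. Both conclusions are theorems of ZFC, although the proof of \ref{A} passes through a forcing extension.

Our obstruction to embeddings is the family of interlacing graphs, which Kalton introduced in \cite{Ka07} and used over $\omega_1$ in \cite{Ka11} for embeddings into $\ell_\infty$. See also \cite{PHK} for $C[0,\omega_1]$ and $c_0(\Gamma)$. Here the graphs over $\omega_1$ are not present in the spaces themselves. They appear after forcing, and we arrange that they appear in the domain of a given embedding but not in its target.

Closed sets of indices in a push-out iteration come from \cite{AB}, see also \cite{GK}. The trees of \S3 combine the forcing of \cite{BHK}, studied as a tree in \cite{To}, with a Bernstein-type diagonalization. In \S4 we use Baumgartner's linear orders \cite{Ba}, with stationary sets as invariants as in Shelah's non-structure theory \cite[Ch.~VIII]{Sh}. For counting isomorphism types of Banach spaces without the requirement of universal disposition, see \cite{SU}, \cite{Dz} and \cite{KKM}.

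\subsection*{\S(0B) Basic definitions}

\begin{notation}
1) Banach spaces are real and subspaces are closed. A \emph{contraction} is a linear functional of norm at most $1$.

\noindent 2) For a map $f$ between metric spaces let
\begin{align*}
\omega_f(t)&=\sup\{d(f(x),f(y)):d(x,y)\le t\},\\
\rho_f(t)&=\inf\{d(f(x),f(y)):d(x,y)\ge t\}.
\end{align*}
It is a \emph{coarse embedding} when $\omega_f(t)<\infty$ for all $t$ and $\lim_{t\to\infty}\rho_f(t)=\infty$. It is a \emph{uniform embedding} when $\lim_{t\to0}\omega_f(t)=0$ and $\rho_f(t)>0$ for all $t>0$.

\noindent 3) We write $\nu\trianglelefteq\eta$ when $\nu$ is an initial segment of $\eta$. For clubs, stationary sets and forcing see \cite{Je}.
\end{notation}

\begin{definition}\label{YT}
1) A \emph{forest} is a partial order in which the predecessors of each element are well ordered.

\noindent 2) Let $T$ be a forest or a linear order. Then $Y_T$ is the completion of the vector space with basis $\langle u_t:t\in T\rangle$ under the norm
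\[
\|x\|=\sup_{w\in T}|\varphi_w(x)|,\qquad\text{where}\quad
\varphi_w\Big(\sum_t a_tu_t\Big)=\sum_{t\le w}a_t .
\]
3) A \emph{rational vector} is a finite combination of the $u_t$ with rational coefficients.
\end{definition}

For a finitely supported $x\ne0$ the supremum is attained at a member of the support. So $\|x\|$ depends only on the coefficients and on the order of the support. In particular $Y_{T'}$ is a subspace of $Y_T$ when $T'\subseteq T$.

\begin{definition}\label{large}
Let $[\omega_1]^k$ be the set of increasing sequences $P=\langle P_1,\dots,P_k\rangle$ of countable ordinals.

\noindent 1) $P$ and $Q$ \emph{interlace} when $P_1<Q_1<P_2<\dots<P_k<Q_k$, or the same holds with $P,Q$ exchanged.

\noindent 2) A \emph{stationary tree} is a non-empty set $\cT$ of increasing sequences from $\omega_1$ of length $\le k$, closed under initial segments, such that $\{\delta:\sigma\conc\langle\delta\rangle\in\cT\}$ is stationary for each $\sigma\in\cT$ of length $<k$.

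\noindent 3) $\cA\subseteq[\omega_1]^k$ is \emph{large} when it includes the $k$-th level of a stationary tree.
\end{definition}

\begin{observation}\label{fodor}
Let $\cA\subseteq[\omega_1]^k$ be large.

\noindent 1) If $\cA=\bigcup_{n<\omega}\cA_n$ then some $\cA_n$ is large. If $C$ is a club then $\cA\cap[C]^k$ is large.

\noindent 2) There are $P,Q\in\cA$ with $P_k<Q_1$.

\noindent 3) Let $\langle D_\delta:\delta<\omega_1\rangle$ be an increasing continuous sequence of countable sets and let $1\le j\le k$. Suppose $g(P)$ is a finite subset of $D_{P_j}$ for each $P\in\cA$. Then on some large subset of $\cA$, $g(P)$ depends only on $P\rest(j-1)$.
\end{observation}

\begin{proof}
Part (1) follows by induction on $k$, and (2) is clear.

For (3), take a stationary tree for $\cA$ consisting of sequences of limit ordinals. Above each node $\sigma$ of length $j$ the function $g$ has countably many values. So by (1) we may prune the tree to make $g$ constant there, with value $g(\sigma)$.

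Now fix a node $\tau$ of length $j-1$. By continuity, each $g(\tau\conc\langle\delta\rangle)$ is included in $D_\beta$ for some $\beta<\delta$. By Fodor's lemma and the countability of $D_\beta$, it is constant on a stationary set of $\delta$'s. Keep only these.
\end{proof}

\section{On iterated push-outs}

Let $E$ be a common subspace of $Z$ and $F$. Their \emph{push-out} is
\[
Z\sqcup_EF=(Z\oplus_1F)/\{(e,-e):e\in E\}.
\]
It contains $Z$ and $F$ isometrically and is their sum. Contractions on $Z$ and on $F$ which agree on $E$ have a common extension to a contraction on $Z\sqcup_EF$. See \cite[\S2]{ACCGM}.

\begin{definition}
Let $\mathfrak M$ be $\gF$ or $\gS$.

\noindent 1) $Z$ is an \emph{$\mathfrak M$-extension} of $Y$ when there is an increasing sequence $\langle Z_\alpha:\alpha\le\gamma\rangle$ such that:
\begin{enumerate}
\item[(a)] $Z_0=Y$ and $Z_\gamma=Z$;
\item[(b)] $Z_\delta$ is the closure of $\bigcup_{\alpha<\delta}Z_\alpha$ for limit $\delta$;
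\item[(c)] $Z_{\alpha+1}=Z_\alpha\sqcup_{E_\alpha}F_\alpha$, where $F_\alpha\in\mathfrak M$.
\end{enumerate}
2) For $s\subseteq\gamma$ let $Z(s)$ be the closed span of $Y\cup\bigcup_{\alpha\in s}F_\alpha$. We call $s$ \emph{closed} when $E_\alpha\subseteq Z(s\cap\alpha)$ for all $\alpha\in s$.
\end{definition}

Each ordinal $\alpha\le\gamma$ is closed, with $Z(\alpha)=Z_\alpha$, and unions of closed sets are closed. For each $\alpha<\gamma$ there is a countable $s_\alpha\subseteq\alpha$ with $E_\alpha\subseteq Z(s_\alpha)$. Closing under $\alpha\mapsto s_\alpha$, we see that every $z\in Z$ belongs to $Z(s)$ for some countable closed $s$.

The following is the construction of \cite{ACCGM}, carried out one push-out at a time.

\begin{claim}\label{hull}
Let $\mathfrak M$ be $\gF$ or $\gS$, let $\lambda=\lambda^{\aleph_0}$, and let $Y$ have density $\le\lambda$. Then $Y$ has an $\mathfrak M$-extension of density $\lambda$ which is of universal disposition for $\mathfrak M$.
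\end{claim}

\begin{proof}
We use the ordinal $\gamma=\lambda\cdot\omega_1$. In the first $\lambda$ steps let $E_\alpha=0$ and $F_\alpha=\mathbb R$, so that $Z_\lambda=Y\oplus_1\ell_1(\lambda)$.

For $0<\xi<\omega_1$ the space $Z_{\lambda\cdot\xi}$ has cardinality $\lambda$. So up to isometry over $E$ there are at most $\lambda$ pairs $E\subseteq F$ in $\mathfrak M$ with $E\subseteq Z_{\lambda\cdot\xi}$. Use all of them in the next $\lambda$ steps. Every separable subspace of $Z_\gamma$ lies in some $Z_{\lambda\cdot\xi}$, so $Z_\gamma$ is as required.
\end{proof}

\begin{claim}\label{glue}
Let $Z$ be an $\gS$-extension of $Y$ and let $s,t$ be closed. If $\varphi,\psi$ are contractions on $Z(s),Z(t)$ which agree on $Z(s\cap t)$, then they have a common extension to a contraction on $Z$.
\end{claim}

\begin{proof}
We choose an increasing sequence of contractions $\chi_\alpha$ on $Z_\alpha$, with $\chi_\alpha=\varphi$ on $Z(s\cap\alpha)$ and $\chi_\alpha=\psi$ on $Z(t\cap\alpha)$. Let $\chi_0=\varphi\rest Y=\psi\rest Y$, and at limits extend by continuity.

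If $\alpha\in s$ then $E_\alpha\subseteq Z(s\cap\alpha)$, so $\chi_\alpha$ and $\varphi\rest F_\alpha$ agree on $E_\alpha$. Let $\chi_{\alpha+1}$ be their common extension. If also $\alpha\in t$, then $\varphi=\psi$ on $F_\alpha$, so both demands hold. The case $\alpha\in t\setminus s$ is symmetric. If $\alpha\notin s\cup t$, use the Hahn--Banach theorem.
\end{proof}

The next claim says that in an $\gF$-extension, a nearly shortest way from a given vector to any point of $Z(s)$ passes through a fixed finite-dimensional subspace.

\begin{claim}\label{based}
Let $Z$ be an $\gF$-extension of $Y$ and let $s$ be closed.

\noindent 1) For every finite-dimensional $A\subseteq Z$ and $\theta>1$ there is a finite-dimensional $G\subseteq Z(s)$ such that for all $a\in A$ and $w\in Z(s)$, some $g\in G$ satisfies
\[
\|a-g\|+\|g-w\|\le\theta\|a-w\|.
\]
2) Let $D$ be dense in $W=Z(s)/Y$, let $x\in Z/Y$, and let $R,\varepsilon>0$. Then there is a finite $H\subseteq D$ such that for every $w\in W$ with $\|x-w\|\le R$, some $h\in H$ satisfies
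\[
\|x-h\|+\|h-w\|\le\|x-w\|+\varepsilon .
\]
\end{claim}

\begin{proof}
1) Let $V_\alpha=Z(s\cup\alpha)$. We prove the statement for $A\subseteq V_\alpha$ by induction on $\alpha\le\gamma$. For $\alpha=0$ take $G=A$.

\smallskip\noindent\emph{Case 1: from $\alpha$ to $\alpha+1$.}
We may assume $\alpha\notin s$. We have $V_{\alpha+1}=V_\alpha+F_\alpha$, and
\begin{enumerate}
\item[$(*)$] $\|z+f\|=\min_{e\in E_\alpha}(\|z+e\|+\|f-e\|)$ for $z\in V_\alpha$ and $f\in F_\alpha$.
\end{enumerate}
[Why? The inequality $\le$ is clear. The right side is the norm of $z+f$ in $V_\alpha\sqcup_{E_\alpha}F_\alpha$. So it equals $\varphi(z)+\psi(f)$ for some contractions $\varphi$ on $V_\alpha$ and $\psi$ on $F_\alpha$ which agree on $E_\alpha$. Extend $\varphi\rest Z_\alpha$ and $\psi$ to a contraction on $Z_{\alpha+1}$. Now apply \ref{glue} to the closed sets $s\cup\alpha$ and $\alpha+1$, whose intersection is $\alpha$. We get a contraction on $Z$ extending $\varphi$ and $\psi$, which gives $\ge$.]

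Choose a finite-dimensional $A'\subseteq V_\alpha$ with $E_\alpha\subseteq A'$ and $A\subseteq A'+F_\alpha$. Let $G$ serve for $A'$ and $\theta$. Let $a=z+f$ with $z\in A'$, $f\in F_\alpha$, and let $w\in Z(s)$. By $(*)$ there is $e\in E_\alpha$ with
\[
\|a-w\|=\|z+e-w\|+\|f-e\|.
\]
If $g\in G$ serves for $z+e$ and $w$, then
\[
\|a-g\|+\|g-w\|\le\|f-e\|+\|z+e-g\|+\|g-w\|\le\theta\|a-w\|.
\]

\smallskip\noindent\emph{Case 2: $\alpha$ is a limit ordinal.}
Write $A=A_0\oplus A_1$ with $A_0=A\cap Z(s)$. As $A_1$ is finite-dimensional, there is $K$ with $\|a\|\le K\dist(a,Z(s))$ for all $a\in A_1$. Choose $\theta'>1$ and $\eta>0$ with $\eta K+\theta'(1+\eta K)\le\theta$.

By density there are $\beta<\alpha$ and a linear map $J:A_1\to V_\beta$ with $\|Ja-a\|\le\eta\|a\|$. Let $G'$ serve for $J(A_1)$ and $\theta'$. For $a\in A_1$ and $w\in Z(s)$ we have $\|Ja-a\|\le\eta K\|a-w\|$. So if $g\in G'$ serves for $Ja$ and $w$, then
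\[
\|a-g\|+\|g-w\|\le\eta K\|a-w\|+\theta'\|Ja-w\|\le\theta\|a-w\|.
\]
Translating $a,g,w$ by members of $A_0$, we see that $G=G'+A_0$ serves for $A$.

\smallskip\noindent
2) Let $a\in Z$ represent $x$. Take $\theta>1$ with $(\theta-1)(R+\varepsilon/4)\le\varepsilon/4$, and let $G$ serve for $\mathbb Ra$ and $\theta$. Each $w$ as in the statement has a representative $w'\in Z(s)$ with $\|a-w'\|\le\|x-w\|+\varepsilon/4$. So there is $g$ in the image of $G$ in $W$ with
\[
\|x-g\|+\|g-w\|\le\|x-w\|+\varepsilon/2 .
\]
These $g$ form a bounded subset of a finite-dimensional space. Let $H\subseteq D$ be a finite set which comes within $\varepsilon/4$ of each of them.
\end{proof}

\section{On concentration along $\omega_1$}

The following is a variant of Kalton's property $\mathcal Q$, with large sets in place of homogeneous ones.

\begin{definition}
A metric space $M$ \emph{concentrates with constant $C$} when for every $k\ge1$, every $r>0$ and every large $\cA\subseteq[\omega_1]^k$, (a) implies (b):
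\begin{enumerate}
\item[(a)] $\Phi:\cA\to M$ and $d(\Phi(P),\Phi(Q))\le r$ for all interlacing $P,Q\in\cA$;
\item[(b)] $\diam\Phi(\cB)\le Cr$ for some large $\cB\subseteq\cA$.
\end{enumerate}
\end{definition}

\begin{claim}\label{obstr}
Assume $M$ concentrates with constant $C$ and the forest $T$ has an uncountable chain. Then $Y_T$ does not embed coarsely into $M$, and its unit ball does not embed uniformly into $M$.
\end{claim}

\begin{proof}
Let $\langle t_\alpha:\alpha<\omega_1\rangle$ be increasing in $T$. For $P\in[\omega_1]^k$ let $x_P=\sum_{j=1}^ku_{t_{P_j}}$. For each $w\in T$ the set $\{\alpha:t_\alpha\le w\}$ is an initial segment of $\omega_1$, and $\varphi_w(x_P)$ counts the entries of $P$ in it. Hence:
\begin{enumerate}
\item[(a)] $\|x_P\|=k$;
\item[(b)] $\|x_P-x_Q\|=1$ if $P,Q$ interlace;
\item[(c)] $\|x_P-x_Q\|=k$ if $P_k<Q_1$.
\end{enumerate}
If $f$ is a coarse embedding, use $\Phi(P)=f(x_P)$ and \ref{fodor}(2). We get $\rho_f(k)\le C(\omega_f(1)+1)$ for all $k$, which is impossible. If $f$ is a uniform embedding of the ball, use $\Phi(P)=f(x_P/k)$. We get $\rho_f(1)\le C(\omega_f(1/k)+1/k)$ for all large $k$, which is again impossible.
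\end{proof}

We recall a lemma from \cite{BMR}, with its proof.

\begin{observation}\label{bmr}
Let $T$ be a forest with no uncountable chain, and let $b_\xi$ $(\xi<\omega_1)$ be pairwise disjoint finite subsets of $T$. Then for some $\xi\ne\zeta$, no chain meets both $b_\xi$ and $b_\zeta$.
\end{observation}

\begin{proof}
Suppose not. We may assume $b_\xi=\{b_\xi(l):l<n\}$ for a fixed $n$. Let $\mathcal U$ be an ultrafilter on $\omega_1$ containing the co-countable sets. For each $\xi$ there are $l,m<n$ such that $b_\xi(l)$ is comparable with $b_\zeta(m)$ for $\mathcal U$-almost all $\zeta$. Uncountably many $\xi$ have the same pair $(l,m)$.

Let $\xi,\xi'$ be two of them. Every node has only countably many predecessors, so some $b_\zeta(m)$ lies above both $b_\xi(l)$ and $b_{\xi'}(l)$. Hence these two are comparable, and we have found an uncountable chain.
\end{proof}

\begin{claim}\label{forest}
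If the forest $T$ has no uncountable chain, then $Y_T$ concentrates with constant $5$.
\end{claim}

\begin{proof}
Given $k,r,\cA,\Phi$, choose rational vectors $y(P)$ with $\|y(P)-\Phi(P)\|\le r/2$. Then $\|y(P)-y(Q)\|\le2r$ for interlacing $P,Q\in\cA$. Let $\langle D_\delta:\delta<\omega_1\rangle$ be an increasing continuous sequence of countable subsets of $T$ whose union $D$ includes all the supports.

By \ref{fodor} we can find a stationary tree $\cT$, with top level included in $\cA$, such that on this level:
\begin{enumerate}
\item[$(*)_1$] $\supp y(P)\cap D_{P_j}$ depends only on $P\rest(j-1)$, for $j=1,\dots,k$;
\item[$(*)_2$] the restriction of $y(P)$ to $D_{P_1}$ is a fixed vector $y_0$.
\end{enumerate}
So the support of $y(P)-y_0$ is the union of the sets
\[
b(P\rest j)=\supp y(P)\cap(D_{P_{j+1}}\setminus D_{P_j}),\qquad j=1,\dots,k,
\]
where $D_{P_{k+1}}$ means $D$. By $(*)_1$ each of these sets indeed depends only on $P\rest j$. Next,
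\begin{enumerate}
\item[$(*)_3$] if $\sigma\in\cT$ has length $<k$ and $\beta<\omega_1$, then there are $\delta,\delta'>\beta$ such that $\sigma\conc\langle\delta\rangle$ and $\sigma\conc\langle\delta'\rangle$ are in $\cT$ and no chain meets both $b(\sigma\conc\langle\delta\rangle)$ and $b(\sigma\conc\langle\delta'\rangle)$.
\end{enumerate}
[Why? The set $b(\sigma\conc\langle\delta\rangle)$ is a finite subset of $D\setminus D_\delta$. So we can choose uncountably many $\delta>\beta$ for which these sets are pairwise disjoint, and apply \ref{bmr}.]

Let $C$ be a club of limit ordinals $\eta$ such that $\delta,\delta'$ can be found below $\eta$ whenever $\beta$ and the entries of $\sigma$ are below $\eta$. Let $\cB$ be the intersection of $[C]^k$ with the top level of $\cT$; it is large.

Fix $P\in\cB$, and choose $w\in T$ with $|\varphi_w(y(P)-y_0)|=\|y(P)-y_0\|$. Put $P_0=0$. By $(*)_3$ we can choose $Q_j\in(P_{j-1},P_j)$ for $j=1,\dots,k$ in turn, so that $Q\rest j\in\cT$ and $b(Q\rest j)$ misses the chain $\{t:t\le w\}$. Then $P,Q$ interlace and $\varphi_w(y(Q)-y_0)=0$. Hence
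\[
\|y(P)-y_0\|=|\varphi_w(y(P)-y(Q))|\le2r .
\]
So $\Phi(\cB)$ lies in the ball of radius $5r/2$ around $y_0$.
\end{proof}

\begin{claim}\label{quot}
If $Z$ is an $\gF$-extension of $Y$, then $Z/Y$ concentrates with constant $4$.
\end{claim}

\begin{proof}
Let $k,r,\cA,\Phi$ be given and put $\varepsilon=r/(2k)$. Choose an increasing continuous sequence $\langle s_\delta:\delta<\omega_1\rangle$ of countable closed sets such that every value of $\Phi$ lies in one of the separable spaces $W_\delta=Z(s_\delta)/Y$. Choose an increasing continuous sequence of countable sets $D_\delta$, with $D_\delta$ dense in $W_\delta$.

For $P\in\cA$ let $H_k(P)=\{\Phi(P)\}$. For $j=k,\dots,1$ use \ref{based}(2) to choose a finite non-empty $H_{j-1}(P)\subseteq D_{P_j}$ such that:
\begin{enumerate}
\item[$(*)_1$] if $x\in H_j(P)$, $w\in W_{P_j}$ and $\|x-w\|\le2r$, then some $h\in H_{j-1}(P)$ satisfies $\|x-h\|+\|h-w\|\le\|x-w\|+\varepsilon$.
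\end{enumerate}
By \ref{fodor}(3) we may assume that $H_j(P)$ depends only on $P\rest j$, for every $j$. In particular $H_0(P)$ is a fixed finite set $H_0$. The main step is:
\begin{enumerate}
\item[$(*)_2$] every large $\cA'\subseteq\cA$ contains some $P$ with $\dist(\Phi(P),H_0)\le2r$.
\end{enumerate}
[Why? In a stationary tree for $\cA'$ choose $P_1<Q_1<\dots<P_k<Q_k$ in this order. Take each ordinal so large that
\[
H_{j-1}(Q)\subseteq W_{P_j}\quad\text{and}\quad H_j(P)\subseteq W_{Q_j}.
\]
This is possible because the set on the left of each inclusion is determined by the earlier choices.

We now move two points $x,y$, starting from $x=\Phi(P)$ and $y=\Phi(Q)$, and follow the quantity
\[
\Delta=\|\Phi(P)-x\|+\|x-y\|,
\]
which at first is at most $r$. Suppose $x\in H_j(P)$ and $y\in H_j(Q)$, with $j\ge1$. As $x\in W_{Q_j}$, we can apply $(*)_1$ for $Q$ to get $y'\in H_{j-1}(Q)$ with
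\[
\|x-y'\|\le\|x-y\|+\varepsilon .
\]
As $y'\in W_{P_j}$, we can then apply $(*)_1$ for $P$ to get $x'\in H_{j-1}(P)$ with
\[
\|x-x'\|+\|x'-y'\|\le\|x-y'\|+\varepsilon .
\]
Replace $y$ by $y'$ and then $x$ by $x'$. Each replacement increases $\Delta$ by at most $\varepsilon$. There are $2k$ replacements in all, so $\Delta\le2r$ throughout, and this also justifies each use of $(*)_1$. At the end $x\in H_0$ and $\|\Phi(P)-x\|\le2r$.]

By $(*)_2$ the set of $P\in\cA$ with $\dist(\Phi(P),H_0)>2r$ is not large. So by \ref{fodor}(1), some large set is mapped into the ball of radius $2r$ around a single member of $H_0$.
\end{proof}

\begin{conclusion}\label{conc}
If the forest $T$ has no uncountable chain, then every $\gF$-extension $Z$ of $Y_T$ concentrates with constant $65$.
\end{conclusion}

\begin{proof}
Let $k,r,\cA,\Phi$ be given. By \ref{quot} there is a large $\cB\subseteq\cA$ whose image in $Z/Y_T$ has diameter at most $4r$. Fix $P^0\in\cB$, and for $P\in\cB$ choose $y(P)\in Y_T$ with
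\[
\|\Phi(P)-\Phi(P^0)-y(P)\|\le5r .
\]
Then $\|y(P)-y(Q)\|\le11r$ for interlacing $P,Q\in\cB$. By \ref{forest} there is a large $\cB'\subseteq\cB$ with $\diam y(\cB')\le55r$. So $\diam\Phi(\cB')\le65r$.
\end{proof}

\section{A family of unrelated trees}

Let $\Sigma$ be the set of strictly increasing sequences of countable ordinals of countable length, ordered by $\trianglelefteq$. It has cardinality $\cont$.

\begin{definition}
A \emph{scheme} is a family $\bar p=\langle p_\sigma:\sigma\in{}^{\omega>}2\rangle$ of members of $\Sigma$ such that $p_{\sigma\conc\langle0\rangle}$ and $p_{\sigma\conc\langle1\rangle}$ are incomparable extensions of $p_\sigma$, for every $\sigma$. For $r\in{}^\omega2$ let $p_r=\bigcup_np_{r\rest n}$.
\end{definition}

The sequences $p_r$ are pairwise distinct members of $\Sigma$, each of limit length.

\begin{observation}\label{colour}
There is $\mathbf c:\Sigma\to\cont$ such that for any schemes $\bar p,\bar q$ and any $i<\cont$, some $r\in{}^\omega2$ satisfies $\mathbf c(p_r)=\mathbf c(q_r)=i$.
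\end{observation}

\begin{proof}
List the triples $(\bar p,\bar q,i)$ in order type $\cont$ and treat them in turn. At each stage fewer than $\cont$ sequences have been coloured. Since $r\mapsto p_r$ and $r\mapsto q_r$ are one-to-one, for some $r$ neither $p_r$ nor $q_r$ has a colour yet. Give both the colour $i$. At the end colour the remaining sequences arbitrarily.
\end{proof}

\begin{claim}\label{trees}
There are trees $T_i$ $(i<\cont)$, each of cardinality at most $\cont$, such that for every $i$ and every generic $\mathbf G\subseteq T_i$:
\begin{enumerate}
\item[(a)] $\mathbf V[\mathbf G]$ has no new $\omega$-sequences of members of $\mathbf V$;
\item[(b)] in $\mathbf V[\mathbf G]$ the tree $T_i$ has an uncountable chain;
\item[(c)] in $\mathbf V[\mathbf G]$ the tree $T_j$ has no uncountable chain, for every $j\ne i$.
\end{enumerate}
Here higher nodes are stronger conditions.
\end{claim}

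\begin{proof}
Fix $\mathbf c$ as in \ref{colour} and a stationary, co-stationary $S\subseteq\omega_1$. Let $T_i$ be the set of $t\in\Sigma$ such that for every non-zero limit ordinal $\delta\le\lg(t)$,
\[
\sup\operatorname{Rang}(t\rest\delta)\in S\quad\text{and}\quad\mathbf c(t\rest\delta)=i .
\]
Then $T_i$ is closed under initial segments. Also $t\conc\langle\alpha\rangle\in T_i$ whenever $t\in T_i$ and $\alpha<\omega_1$ is above all entries of $t$. Moreover,
\begin{enumerate}
\item[$(*)_1$] in $\mathbf V$ no $T_j$ has an uncountable chain.
\end{enumerate}
[Why? The union $b$ of such a chain has length $\omega_1$, and the ordinals $\sup\operatorname{Rang}(b\rest\delta)$, for limit $\delta$, form a club included in $S$.]

Below, $N$ is a countable elementary submodel of a large enough $\mathcal H(\chi)$ which contains the objects under discussion and satisfies $N\cap\omega_1\in S$. We let $\langle\alpha_n:n<\omega\rangle$ be increasing with limit $N\cap\omega_1$. Call a scheme $\bar p$ \emph{$N$-cofinal} when each $p_\sigma$ belongs to $T_i\cap N$, and $p_\sigma$ has an entry $\ge\alpha_n$ whenever $\lg(\sigma)=n+1$.
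\begin{enumerate}
\item[$(*)_2$] If $\bar p$ is $N$-cofinal and $\mathbf c(p_r)=i$, then $p_r\in T_i$.
\end{enumerate}
[Why? The supremum of the range of $p_r$ is $N\cap\omega_1\in S$. Every proper initial segment of $p_r$ is an initial segment of some $p_\sigma\in T_i$.]

\smallskip\noindent\emph{Clause (a).}
Let $t\in T_i$ and let $\mathcal D_n\subseteq T_i$ be dense and open for $n<\omega$. By elementarity we can build an $N$-cofinal scheme with $p_{\langle\rangle}=t$ and $p_\sigma\in\mathcal D_n$ for $\lg(\sigma)=n+1$. Indeed, extend each node by two different large ordinals from $N$, and extend the results into $\mathcal D_n\cap N$.

By \ref{colour} and $(*)_2$, some $p_r$ belongs to $T_i$. It extends $t$ and lies in every $\mathcal D_n$. This proves (a), and in particular $\omega_1$ is preserved.

\smallskip\noindent\emph{Clause (b).}
The generic filter is a chain. By density the entries of its members are unbounded in $\omega_1$, so it is uncountable.

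\smallskip\noindent\emph{Clause (c).}
Suppose $t\in T_i$ forces that $\dot b$ is a sequence of length $\omega_1$ all of whose proper initial segments belong to $T_j$, where $j\ne i$.
\begin{enumerate}
\item[$(*)_3$] Every $p\in T_i$ extending $t$ has extensions $p^0,p^1\in T_i$ which force $q^0\trianglelefteq\dot b$ and $q^1\trianglelefteq\dot b$ respectively, for some incomparable $q^0,q^1\in T_j$.
\end{enumerate}
[Why? Otherwise the $q\in T_j$ which some extension of $p$ forces to be initial segments of $\dot b$ form a chain in $\mathbf V$. This chain has members of every countable length, contradicting $(*)_1$.]

In $(*)_3$ the conditions $p^0,p^1$ are necessarily incomparable. Also, if $p$ forces $q\trianglelefteq\dot b$, then both $q^0$ and $q^1$ extend $q$. So, applying $(*)_3$ inside $N$ and extending further, we can build an $N$-cofinal scheme $\bar p$ and a scheme $\bar q$ such that $p_{\langle\rangle}=t$ and each $p_\sigma$ forces $q_\sigma\trianglelefteq\dot b$.

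By \ref{colour} choose $r$ with $\mathbf c(p_r)=\mathbf c(q_r)=i$. By $(*)_2$, $p_r$ is a condition, and it forces $q_r\trianglelefteq\dot b$. So $q_r\in T_j$. As $q_r$ has limit length, this gives $\mathbf c(q_r)=j$, a contradiction.
\end{proof}

\begin{proof}[Proof of \ref{A}]
For $A\subseteq\cont$ let $T_A$ be the disjoint union of the trees $T_i$, $i\in A$, nodes of different trees being incomparable. By \ref{hull} let $X_A$ be an $\gF$-extension of $Y_{T_A}$ of density $\cont$ which is of universal disposition for $\gF$.

Assume $i\in A\setminus B$. Toward a contradiction, let $f$ be a coarse embedding of $X_A$ into $X_B$, or a uniform embedding of the unit ball of $X_A$ into $X_B$. Recall that $Y_{T_i}$ is a subspace of $X_A$.

Force with $T_i$. By \ref{trees}(a) there are no new reals and no new Cauchy sequences in the spaces of $\mathbf V$. So completions and closures are unchanged, and so are the formulas defining the norms of $Y_T$ and of push-outs. Hence in $\mathbf V[\mathbf G]$ the spaces $Y_{T_i}$ and $Y_{T_B}$ are the same as before, $X_B$ is still an $\gF$-extension of $Y_{T_B}$, and $f$ has the same moduli.

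In $\mathbf V[\mathbf G]$ the forest $T_B$ has no uncountable chain, by \ref{trees}(c). So \ref{conc}, applied there, shows that $X_B$ concentrates. But $T_i$ has an uncountable chain, by \ref{trees}(b). The restriction of $f$ to $Y_{T_i}$, or to its unit ball, now contradicts \ref{obstr}.

Finally, there are $2^{\cont}$ subsets of $\cont$ none of which includes another. For example, identify $\cont$ with $\cont\times2$ and take the graphs of all functions from $\cont$ to $2$.
\end{proof}

\section{On universal disposition for separable spaces}

A space of universal disposition for $\gS$ contains every Banach space of density $\aleph_1$ \cite[4.1]{ACCGM}. So by \ref{obstr} it does not concentrate, and we need a different invariant. Throughout this section $\kappa\ge\aleph_2$ is regular.

We first show that, on a stationary set, suitable families of vectors in an $\gS$-extension are close to a translate of the base space.

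\begin{claim}\label{down}
Assume:
\begin{enumerate}
\item[(a)] $Z$ is an $\gS$-extension of $Y$, the set $S\subseteq\kappa$ is stationary, and $z_\delta\in Z$ for $\delta\in S$;
\item[(b)] $K<\infty$, and for every finite $v\subseteq S$ there are signs $e_\delta=\pm1$ with $\|\sum_{\delta\in v}e_\delta z_\delta\|\le K$.
\end{enumerate}
Then for every $\varepsilon>0$ there are $z_*\in Z$ and a stationary $S'\subseteq S$ such that $\dist(z_\delta-z_*,Y)<\varepsilon$ for all $\delta\in S'$.
\end{claim}

\begin{proof}
Choose countable closed sets $s_\delta$ with $z_\delta\in Z(s_\delta)$. For $\beta<\kappa$ let $t_\beta=\bigcup\{s_\delta:\delta\in S\cap\beta\}$. The sequence of the $t_\beta$ is increasing and continuous, each $Z(t_\beta)/Y$ has density $<\kappa$, and the sets $s_\delta\setminus t_\delta$ are pairwise disjoint.

\smallskip\noindent\emph{Case 1: $\dist(z_\delta,Z(t_\delta))<\varepsilon/2$ for stationarily many $\delta\in S$.}
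By continuity and Fodor's lemma there is $\beta<\kappa$ such that $\dist(z_\delta,Z(t_\beta))<\varepsilon/2$ for stationarily many $\delta\in S$. As $Z(t_\beta)/Y$ has density $<\kappa$, stationarily many of these $z_\delta$ are at distance $<\varepsilon$, modulo $Y$, from one and the same vector $z_*$.

\smallskip\noindent\emph{Case 2: otherwise.}
We derive a contradiction. Fix $n>2K/\varepsilon$. The set of $\delta\in S$ with $\dist(z_\delta,Z(t_\delta))\ge\varepsilon/2$ is unbounded in $\kappa\ge\aleph_2$. So it has subsets $I_1,\dots,I_n$ of cardinality $\aleph_1$, with $I_i$ entirely below $I_j$ for $i<j$.

A countable set meets only countably many of the sets $s_\delta\setminus t_\delta$. So we can choose $\delta_j\in I_j$, for $j=n,n-1,\dots,1$ in turn, such that
\begin{enumerate}
\item[$(*)$] $s_{\delta_i}\cap s_{\delta_j}\subseteq t_{\delta_i}\subseteq t_{\delta_j}$ for $i<j$.
\end{enumerate}
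Let $e_1,\dots,e_n$ be signs as in (b). Choose contractions $\psi_j$ on $Z$ which vanish on $Z(t_{\delta_j})$ and satisfy $\psi_j(e_jz_{\delta_j})\ge\varepsilon/2$.

By induction on $j$ there is a contraction $\chi_j$ on $Z$ which agrees with $\psi_i$ on $Z(s_{\delta_i})$ for all $i\le j$. For the induction step apply \ref{glue} to the closed sets $s=\bigcup_{i<j}s_{\delta_i}$ and $s_{\delta_j}$. This is allowed because, by $(*)$, both $\chi_{j-1}$ and $\psi_j$ vanish on $Y$ and on every $F_\alpha$ with $\alpha\in s\cap s_{\delta_j}$. Now
\[
K\ge\chi_n\Big(\sum_{j=1}^ne_jz_{\delta_j}\Big)\ge n\varepsilon/2>K,
\]
a contradiction.
\end{proof}

\begin{definition}
Let $S^\kappa_{\aleph_0}$ be the set of $\delta<\kappa$ of cofinality $\aleph_0$. For each such $\delta$ fix a strictly increasing $\omega$-sequence $\eta_\delta$ with limit $\delta$. For $S\subseteq S^\kappa_{\aleph_0}$ let $L(S)$ be the set $S$, linearly ordered by comparing the sequences $\eta_\delta$ lexicographically.
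\end{definition}

\begin{claim}\label{pattern}
Let $S\subseteq S^\kappa_{\aleph_0}$ be stationary and let $k\ge1$. As $\delta_1<\dots<\delta_{2k}$ vary in $S$, the norm of $\sum_{j=1}^{2k}(-1)^ju_{\delta_j}$ in $Y_{L(S)}$ takes both the value $1$ and the value $k$.
\end{claim}

\begin{proof}
For a finite sequence $\nu$ from $\kappa$ let $S_\nu=\{\delta\in S:\nu\trianglelefteq\eta_\delta\}$. First,
\begin{enumerate}
\item[$(*)$] for some $\nu$ there are unboundedly many $\alpha<\kappa$ such that $S_{\nu\conc\langle\alpha\rangle}$ is unbounded in $\kappa$.
\end{enumerate}
[Why? Otherwise let $g(\nu)<\kappa$ bound these $\alpha$'s. Let $h(\nu)<\kappa$ bound $S_\nu$ if this set is bounded, and let $h(\nu)=0$ if not. Take a limit ordinal $\beta<\kappa$ closed under $g$, and $\delta\in S$ above $\beta$ and closed under $h$. Each $S_{\eta_\delta\rest n}$ contains $\delta$, hence is unbounded. So by induction $\eta_\delta(n)\le g(\eta_\delta\rest n)<\beta$ for all $n$, whereas $\eta_\delta$ has limit $\delta$.]

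Take $\nu$ and $\alpha_1<\dots<\alpha_{2k}$ as in $(*)$. For any permutation $\pi$ of $\{1,\dots,2k\}$ we can choose $\delta_1<\dots<\delta_{2k}$ with $\delta_j\in S_{\nu\conc\langle\alpha_{\pi(j)}\rangle}$. Then $L(S)$ orders the $\delta_j$ according to $\pi$. The identity gives norm $1$. A permutation which puts all the odd indices first gives norm $k$.
\end{proof}

\begin{claim}\label{homog}
Let $S,S_1\subseteq S^\kappa_{\aleph_0}$ be disjoint, with $S$ stationary, and let $y_\delta\in Y_{L(S_1)}$ be rational vectors for $\delta\in S$. Then there is a stationary $S'\subseteq S$ such that, for each $n$, the norm of $\sum_{j=1}^n(-1)^jy_{\delta_j}$ is the same for all $\delta_1<\dots<\delta_n$ in $S'$.
\end{claim}

\begin{proof}
Shrinking $S$, we may write $y_\delta=\sum_{l<m}a_lu_{\zeta_l(\delta)}$, where $m$ and the $a_l$ are fixed and $\langle\zeta_l(\delta):l<m\rangle$ is increasing in $L(S_1)$. As $S\cap S_1=\emptyset$, we have $\zeta_l(\delta)\ne\delta$. If $\zeta_l(\delta)>\delta$, then only finitely many entries of $\eta_{\zeta_l(\delta)}$ are below $\delta$. So by Fodor's lemma there is a stationary $S'\subseteq S$ on which each $l<m$ is of one of two kinds:
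\begin{enumerate}
\item[(a)] $\zeta_l(\delta)$ is a constant $\zeta_l<\delta$;
\item[(b)] $\zeta_l(\delta)>\delta$, and the entries of $\eta_{\zeta_l(\delta)}$ below $\delta$ form a constant finite sequence $\nu_l$.
\end{enumerate}
All the ordinals $\zeta_l$ and all entries of the $\nu_l$ are below $\min(S')$. Intersecting with a club, we may also assume that $\zeta_l(\delta)<\delta'$ whenever $\delta<\delta'$ are in $S'$.

Let $\delta<\delta'$ be in $S'$. For $l$ of kind (b), the sequence $\eta_{\zeta_l(\delta)}$ begins with $\nu_l$ followed by an ordinal in $[\delta,\delta')$. The sequence $\eta_{\zeta_l(\delta')}$ begins with $\nu_l$ followed by an ordinal $\ge\delta'$. These ordinals exceed all entries of all the $\nu_{l'}$ and $\eta_{\zeta_{l'}}$.

Hence for all $l,l'<m$, the comparison of $\zeta_l(\delta)$ with $\zeta_{l'}(\delta')$ in $L(S_1)$, including possible equality, does not depend on the pair $\delta<\delta'$. By the remark after \ref{YT}, these comparisons determine the norms in question.
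\end{proof}

\begin{proof}[Proof of \ref{B}]
By Solovay's theorem, split $S^\kappa_{\aleph_0}$ into $\kappa$ disjoint stationary sets. Taking unions over $2^\kappa$ pairwise incomparable sets of indices, we get $2^\kappa$ subsets of $S^\kappa_{\aleph_0}$ such that $S_0\setminus S_1$ is stationary for any two distinct ones $S_0,S_1$. For each set $S$ in this family, use \ref{hull} to get an $\gS$-extension $X_S$ of $Y_{L(S)}$ of density $\lambda$ which is of universal disposition for $\gS$.

Suppose $S_0\ne S_1$ and $U:X_{S_0}\to X_{S_1}$ is linear with $\|x\|\le\|Ux\|\le K\|x\|$. Let $S=S_0\setminus S_1$ and fix an integer $k>K+2$.

The vectors $z_\delta=Uu_\delta$ $(\delta\in S)$ satisfy \ref{down}(b): use signs which alternate along the order of $L(S)$. So there are a stationary $S'\subseteq S$, a vector $z_*$ and rational vectors $y_\delta\in Y_{L(S_1)}$ with
\[
\|Uu_\delta-z_*-y_\delta\|<\frac1{2k}\qquad\text{for }\delta\in S'.
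\]
By \ref{homog} we may assume that $\|\sum_{j=1}^{2k}(-1)^jy_{\delta_j}\|$ has the same value $\mu$ for all $\delta_1<\dots<\delta_{2k}$ in $S'$. The vector $z_*$ cancels in such alternating sums, so for every such tuple
\[
\mu-1\le\Big\|U\Big(\sum_{j=1}^{2k}(-1)^ju_{\delta_j}\Big)\Big\|\le\mu+1 .
\]
Apply \ref{pattern} to $S'$. A tuple of norm $1$ gives $\mu-1\le K$, and a tuple of norm $k$ gives $k\le\mu+1$. Thus $k\le K+2$, a contradiction.
\end{proof}

Apart from the case of $\gF$ in density $\cont$, we have not determined the number in singular densities.

\begin{question}
If $\lambda=\lambda^{\aleph_0}$ is singular, are there $2^\lambda$ isomorphism types of spaces of density $\lambda$ of universal disposition for $\gS$?
\end{question}

\end{document}
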